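\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CAlgw}{\mathrm{CAlg}^{\wedge}}
\newcommand{\Modw}{\mathrm{Mod}^{\wedge}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
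\newcommand{\Ss}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\tqed}{\hfill$\triangleleft$}

\title{A short proof of the chromatic Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burklund, Schlank and Yuan that the Nullstellensatzian $T(n)$-local $\mathbb{E}_\infty$-rings are the Lubin--Tate theories of algebraically closed fields, and that maps to these theories detect nilpotence. The main point is that the $p^n$-th power Frobenius lifts to a split $\mathbb{E}_\infty$ self-map of the free algebra on one generator over Lubin--Tate theory. This makes the cofreeness theorem unnecessary. The remainder of the proof is a single small object argument, carried out relative to one non-nilpotent map.
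\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A field is algebraically closed when every finite system of equations that can be solved in some nonzero algebra can be solved in the field itself. Burklund, Schlank and Yuan \cite{BSY} took this property as a definition and determined which $T(n)$-local $\mathbb{E}_\infty$-rings have it. Their answer underlies redshift for $\mathbb{E}_\infty$-rings and the existence of $\mathbb{E}_\infty$ complex orientations of Lubin--Tate theory. The purpose of this paper is to reach it by a shorter route.

\begin{dfn}[\cite{BSY}]
Let $\alpha$ be a regular cardinal. A nonzero $R\in\CAlg(\Sp_{T(n)})$ is \emph{$\alpha$-Nullstellensatzian} if every nonzero $\alpha$-compact object of $\CAlg(\Sp_{T(n)})_{R/}$ has an $R$-algebra map to $R$. When $\alpha=\omega$ we omit it. \tqed
\end{dfn}

\begin{theorem}[{Chromatic Nullstellensatz, \cite[Theorems A and 6.3]{BSY}}]\label{thm:A}
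An algebra $R\in\CAlg(\Sp_{T(n)})$ is $\alpha$-Nullstellensatzian if and only if it is equivalent to the Lubin--Tate theory $E(L)$ of an algebraically closed field $L$ with $|L|\geq\alpha$.
\end{theorem}

Here $L$ has characteristic $p$ when $n>0$. When $n=0$ it has characteristic $0$, and $E(L)=L[u^{\pm1}]$ with $|u|=2$. Most of the content of Theorem \ref{thm:A} lies in the existence of enough maps to Lubin--Tate theories. A map of modules is called \emph{nilpotent} if one of its tensor powers is null.

\begin{theorem}[{\cite[Theorems D and 5.1]{BSY}}]\label{thm:B}
Let $R\in\CAlg(\Sp_{T(n)})$.
\begin{enumerate}
\item If $R\neq0$, there is a map $R\to E(L)$ with $L$ an algebraically closed field.
\item There is a perfect algebra $A$ of Krull dimension $0$ and a map $R\to E(A)$ which detects nilpotence. That is, a map $f\colon c\to a$ of $T(n)$-local $R$-modules with $c$ compact is nilpotent whenever $f\otimes_RE(A)$ is.
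\end{enumerate}
\end{theorem}

We prove both theorems at all heights and primes, without using any result of \cite{BSY}.

\subsection{The proof}

Suppose $n>0$. Let $E$ be the Lubin--Tate theory of the Honda formal group over $\F_p$, and let $\m\subset\pi_0E$ be the maximal ideal. The isogeny $[p]$ defines an Adams operation $\psi$ on $\pi_0$ of $T(n)$-local commutative $E$-algebras, with $\psi(y)\equiv y^{p^n}$ modulo $\m$. Because $[p]$ commutes with every isogeny, the operation $\psi$ on the free algebra $E\{x\}$ is induced by a map of $\mathbb{E}_\infty$-rings. This gives the result on which our proof turns.

\begin{theorem}[Theorem \ref{thm:frob}]\label{thm:C}
The $\mathbb{E}_\infty$-map $\Psi\colon E\{x\}\to E\{x\}$ given by $x\mapsto\psi(x)$ induces the $p^n$-th power map on $\pi_0(E\{x\})/\m$. It has a retraction as a map of modules over its source.
\end{theorem}

Now fix a non-nilpotent map $f$ of $R$-modules. We enlarge $R\otimes E$ by solving equations for as long as $f$ stays non-nilpotent, and call the result $S$. Three steps identify $S$.
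\begin{enumerate}
\item Since $\Psi$ splits, Frobenius is surjective on $\pi_0(S)/\m$. An element with all $p$-power roots can be either inverted or killed, so $\pi_0(S)/\m$ is a perfect field $F$.
\item The resulting map $E(F)\to S$ is surjective on $\pi_0$. Its kernel $J$ satisfies $\psi(J)\subset\m J$, whereas $\psi$ preserves $\m$-adic order. Hence $J=0$.
\item Thus $\pi_0S$ is a domain of characteristic $0$. Comparison with a rational ring shows that odd classes can be killed, so $S$ has none, and $S\simeq E(F)$.
\end{enumerate}

\begin{rmk}
The proof in \cite{BSY} rests on the theorem that $\pi_0E$ is cofree as a ring with power operations, which is proved there by induction on the height and a length count in the Witt filtration. Rezk has given two further proofs of cofreeness \cite{RezkCofree,RezkWitt}, and reports another due to Mathew. The shortest earlier route to Theorem \ref{thm:A} that we know is \cite{BSY} with its Section 3 replaced by \cite{RezkCofree}.

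Compared with that route, we dispense with cofreeness itself, with the tilting adjunction, with the theory of nilpotence detecting weak rings and of rings of Krull dimension $0$, with the May nilpotence theorem, and with $\mathbb{E}_1$-structures on quotients. The substantial inputs that remain are shared with \cite{BSY}: the nilpotence and periodicity theorems, the universal property of Lubin--Tate theory, and the work of Ando, Hopkins, Strickland and Rezk on power operations. \tqed
\end{rmk}

\begin{rmk}
Several ideas below are borrowed. The operation $\psi$ goes back to Ando \cite{Ando}. It is also the main tool of \cite{RezkCofree}, where Lemma \ref{lem:psi} can be found, and the estimate in step (2) is a relative of the contraction estimate used there. Rezk uses $\psi$ to lift ring maps to maps compatible with all power operations. Theorem \ref{thm:C} is what lets us avoid constructing such lifts.

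From \cite{BSY} we take the plan of running a small object argument against three kinds of maps, the maps of Construction \ref{cnstr:U}, the filtration of the quotient by an odd class together with the idea of comparing it with a rational one, and the outline of \S\ref{sec:null}. The treatment of odd classes at height $0$ follows Mathew \cite{Mathew}, and the telescope in Lemma \ref{lem:toE} comes from \cite{HopkinsSmith}. \tqed
\end{rmk}

\subsection{Organization of the paper}

Standard facts on Lubin--Tate theories are collected in \S\ref{sec:LT}. All use of power operations is confined to \S\ref{sec:adams}. We set up the small object argument in \S\ref{sec:good} and apply it in \S\ref{sec:points} to prove Theorem \ref{thm:B}. Theorem \ref{thm:A} is deduced in \S\ref{sec:null}.

\subsection*{Conventions}
\begin{enumerate}
\item We fix a prime $p$ and a height $n\geq0$, with $T(0)=\Q$. Algebras in spectra are $\mathbb{E}_\infty$. A spectrum is \emph{even} if its odd homotopy groups vanish.
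\item For $R\in\CAlg(\Sp_{T(n)})$, the $T(n)$-local $R$-modules and $R$-algebras form $\Modw_R$ and $\CAlgw_R$. Tensor products, colimits and free algebras are localized unless we say otherwise.
\item We fix generalized Moore spectra $\Ss_{(p)}=V_0,V_1,\dots,V_n=V$, where $V_{i+1}$ is the cofiber of a self-map $w_i$ of $V_i$ inducing a power of $v_i$ on $BP$-homology \cite{HopkinsSmith}. The module $R\otimes V$ is a compact generator of $\Modw_R$. Hence compact modules are dualizable, and are preserved by duals, by base change, and by tensoring with dualizable modules. Also, $\CAlgw_R$ is compactly generated.
\item For $n>0$, we put $q=p^n$ and let $\HH$ be the Honda formal group over $\F_p$, on which $[p]$ is the $n$-th power of Frobenius. Its Lubin--Tate theory is $E$, with $\pi_*E=E_0[u^{\pm1}]$, $E_0=\Z_p[\![u_1,\dots,u_{n-1}]\!]$ and $\m=(u_0,\dots,u_{n-1})$. Here $u_0=p$ and $v_i=u_iu^{p^i-1}$. A \emph{perfect algebra} is a perfect $\F_p$-algebra.
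\item For $n=0$, we put $E=\Q[u^{\pm1}]$ and $\m=0$. A \emph{perfect algebra} is a reduced $\Q$-algebra $A$, and $E(A)=A\otimes E$.
\item For $S\in\CAlgw_E$ we write $\ol S=\pi_0(S)/\m$. The free $E$-algebras on a class of degree $0$ and on a class of degree $1$ are $E\{x\}$ and $E\{z\}$.
\end{enumerate}

\section{Lubin--Tate theories and completion}\label{sec:LT}

This section is preparatory. We recall how to map out of a Lubin--Tate theory and how to check statements modulo $\m$.

\begin{rec}[\cite{Hovey,GM,HoveyStrickland}]\label{rec:complete}
Let $R\in\CAlg(\Sp_{T(n)})$ be complex orientable. Choose lifts $v_0=p,v_1,\ldots\in\pi_*R$ of the Hasse invariants, and put
\[ I_n=(v_0,\dots,v_{n-1}),\qquad K_R=R/v_0\otimes_R\cdots\otimes_RR/v_{n-1}. \]
On $R$-modules, both $L_{T(n)}$ and $L_{K(n)}$ are given by $M\mapsto M[v_n^{-1}]^\wedge_{I_n}$. In particular $R$ is $K(n)$-local, and $K_R\otimes_R-$ is conservative on $\Modw_R$. Moreover $K_R$ is compact in $\Modw_R$, since it is a finite $R$-module and mapping out of it inverts completion.

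The homotopy groups of objects of $\Modw_E$ are derived $\m$-complete. Such $\pi_0E$-modules are closed under cokernels and satisfy Nakayama's lemma: $N=\m N$ implies $N=0$ \cite[Appendix A]{HoveyStrickland}. \tqed
\end{rec}

We call $S\in\CAlgw_E$ \emph{flat} if it is even and $u_0,\dots,u_{n-1}$ is a regular sequence on $\pi_0S$. Then $\pi_*(K_E\otimes_ES)=\ol S[u^{\pm1}]$. An algebra whose underlying module is a completed sum of copies of $E$ is flat.

\begin{thm}[{Goerss--Hopkins--Miller, Lurie \cite[Theorems 5.1.5 and 5.4.1, Corollary 5.4.2]{ECII}}]\label{thm:LT}
Let $n>0$ and let $A$ be a perfect algebra. The Lubin--Tate theory $E(A)$ of $\HH_A$ is a flat $E$-algebra with $\pi_0E(A)=W(A)[\![u_1,\dots,u_{n-1}]\!]$. For a complex periodic $K(n)$-local algebra $R$, the space $\Map_{\CAlg}(E(A),R)$ is the set of pairs consisting of a ring map $A\to\pi_0(R)/I_n$ and an isomorphism over $\pi_0(R)/I_n$ between $\HH$ and the Quillen formal group of $R$.
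\end{thm}

Over an algebraically closed field every formal group of height $n$ is isomorphic to $\HH$ \cite{Lazard}, so nothing is lost by using $\HH$ throughout.

\begin{cor}\label{cor:mapsout}
Let $S\in\CAlgw_E$ and let $A$ be a perfect algebra, assumed to be a field if $n=0$. Then $\pi_0\Map_{\CAlgw_E}(E(A),S)\to\Hom(A,\ol S)$ is a bijection.
\end{cor}

\begin{proof}
For $n>0$, apply Theorem \ref{thm:LT} to $A$ and to $\F_p$, and take the fiber over the structure map $E\to S$.

For $n=0$, the source is $\pi_0\Map_{\CAlg_\Q}(A,S)$. Let $P\subset A$ be the polynomial ring on a transcendence basis. It is a free $\mathbb{E}_\infty$-$\Q$-algebra, so homotopy classes of maps $P\to S$ correspond to ring maps $P\to\pi_0S$. The field $A$ is a filtered colimit of \'etale $P$-algebras. So the extensions of a given map $P\to S$ to $A$ correspond to the extensions on $\pi_0$ \cite[Corollary 7.5.4.6]{HA}.
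\end{proof}

At every height, $A\mapsto E(A)$ preserves filtered colimits and products, as one sees after tensoring with $K_E$.

\begin{lem}\label{lem:split}
Let $S\to S'$ be a map of flat $E$-algebras such that $\ol{S'}$ is a free $\ol S$-module on a basis containing $1$. Then $S\to S'$ has an $S$-linear retraction.
\end{lem}

\begin{proof}
Lift the basis to $\pi_0S'$, lifting $1$ to $1$. The resulting map $\bigoplus S\to S'$ is an equivalence after tensoring with $K_E$, hence an equivalence.
\end{proof}

\section{The Adams operation}\label{sec:adams}

In this section $n>0$. Our goal is the following pair of results.

\begin{thm}\label{thm:frob}
There is a map $\Psi\colon E\{x\}\to E\{x\}$ in $\CAlgw_E$ which induces the $q$-th power map on $\ol{E\{x\}}$. It has a retraction as a map of modules over its source.
\end{thm}

\begin{prop}\label{prop:inj}
Let $F$ be a perfect field and let $0\neq S\in\CAlgw_E$. Every map of $E$-algebras $E(F)\to S$ is injective on $\pi_0$.
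\end{prop}

\subsection{Power operations and isogenies}

An element $\theta\in\pi_0E\{x\}$ defines a natural operation on $\pi_0S$ for $S\in\CAlgw_E$. Namely, $\theta(y)$ is the image of $\theta$ under the map $E\{x\}\to S$ sending $x$ to $y$. We need two known theorems about these operations.

\begin{thm}[{Strickland \cite[\S3 and Proposition 5.1]{Strickland}}]\label{thm:strickland}
Each $E[B\Sigma_j]\in\Modw_E$ is a finite sum of copies of $E$. The ring $\cT=\bigoplus_j\pi_0E[B\Sigma_j]$ reduces modulo $\m$ to a polynomial ring over $\F_p$.
\end{thm}

Since $E\{x\}$ is the completed sum of the $E[B\Sigma_j]$, it is flat, $\pi_0E\{x\}=\cT^\wedge_\m$ is torsion-free, and $\ol{E\{x\}}=\cT/\m$.

The map $x\mapsto x\otimes1+1\otimes x$ makes $\cT$ a connected graded bicommutative Hopf algebra over $E_0$. Its primitive elements are the \emph{additive operations}. They generate $\cT[1/p]$ as an $E_0[1/p]$-algebra, as in any connected graded cocommutative Hopf algebra over a $\Q$-algebra: the convolution logarithm of the identity takes primitive values, and its exponential is the identity.

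Let $B$ be a complete Noetherian local ring and let $G$ be a deformation of $\HH$ to $B$, classified by $E_0\to B$. For $S\in\CAlgw_E$, write $S(G)=B\otimes_{E_0}\pi_0S$.

\begin{thm}[{Ando--Hopkins--Strickland, Rezk; see \cite{AHS} and \cite[Theorems A and B]{RezkCong}}]\label{thm:AHS}
An isogeny $g\colon G\to G'$ of deformations to $B$ which lifts a power of Frobenius induces a $B$-algebra map $g^*\colon S(G')\to S(G)$. These maps are natural in $S$, and compatible with composition and with base change in $B$. Moreover:
\begin{enumerate}
\item An $E_0$-algebra endomorphism of $\pi_0S$ commutes with the additive operations if and only if it commutes with all the maps $g^*$.
\item The Frobenius isogeny $\HH\to\HH$ induces the $p$-th power map on $S(\HH)=\ol S$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:psi}
For $S\in\CAlgw_E$ there is a natural $E_0$-algebra endomorphism $\psi$ of $\pi_0S$ which commutes with the additive operations and induces the $q$-th power map on $\ol S$.
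\end{lem}

\begin{proof}
By the choice of $\HH$, the endomorphism $[p]$ of any deformation lifts the $n$-th power of Frobenius. Let $\psi$ be $[p]^*$ for the universal deformation. By base change, $[p]^*=B\otimes\psi$ on every $S(G)$. Since $g\circ[p]=[p]\circ g$ for all $g$, the first property follows from Theorem \ref{thm:AHS}(1). The second follows from Theorem \ref{thm:AHS}(2) by taking $G=\HH$.
\end{proof}

\subsection{Lifting Frobenius}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Define $\Psi$ by $x\mapsto\psi(x)$. For an additive operation $\gamma$, naturality and Lemma \ref{lem:psi} give
\[ \Psi_*(\gamma(x))=\gamma(\psi(x))=\psi(\gamma(x)). \]
So the $E_0$-algebra maps $\Psi_*,\psi\colon\cT\to\pi_0E\{x\}$ agree on generators of $\cT[1/p]$. The target is torsion-free, so they are equal. Hence $\Psi$ induces the $q$-th power map on $\cT/\m$.

A polynomial ring over $\F_p$ is free over itself via the $q$-th power map, with basis the monomials whose exponents are all less than $q$. Lemma \ref{lem:split} now gives the retraction.
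\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inj}]
By Lemma \ref{lem:psi} there are $\theta_i\in\pi_0E\{x\}$ with
\[ \psi(x)=x^q+\sum_{i=0}^{n-1}u_i\,\theta_i(x). \]
As $\psi(0)=0$, we may subtract constants and assume that $\theta_i(0)=0$.

Let $\cO=\pi_0E(F)$ and let $J$ be the kernel of $\cO\to\pi_0S$. It lies in the maximal ideal $\m\cO$ because $S\neq0$. Each $\theta_i$ preserves $J$ by naturality. The displayed formula therefore gives $\psi(J)\subset\m J$.

The associated graded ring of $\cO$ for the $\m$-adic filtration is $F[u_0,\dots,u_{n-1}]$. On it, $\psi$ fixes the $u_i$ and raises coefficients to the $q$-th power, so it is injective. Thus $\psi$ preserves the $\m$-adic order of each element of $\cO$. If $J\neq0$, take $y\in J$ of least order. Then $\psi(y)\in\m J$ has larger order than $y$, a contradiction.
\end{proof}

\section{Preserving non-nilpotence}\label{sec:good}

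Throughout this section we fix $R\in\CAlg(\Sp_{T(n)})$ and a map $f\colon c\to a$ in $\Modw_R$ with $c$ compact. We show that one can solve equations over $R$ until any further solution would make $f$ nilpotent.

\begin{dfn}
An algebra $S\in\CAlgw_R$ is \emph{good} if $f\otimes_RS$ is not nilpotent. In particular, good algebras are nonzero.

Suppose that $R$ is an $E$-algebra and that $\mathcal P$ is a set of maps in $\CAlgw_E$. A good algebra $S$ is \emph{$\mathcal P$-saturated} if, for each $P\to P'$ in $\mathcal P$, every map of $E$-algebras $P\to S$ for which $S\otimes_PP'$ is good extends over $P'$. \tqed
\end{dfn}

\begin{prop}\label{prop:saturate}
If $R$ is an $E$-algebra, every good algebra maps to a $\mathcal P$-saturated one.
\end{prop}

The proof needs only the first two parts of the next lemma. The third is how we will recognize good pushouts.

\begin{lem}\label{lem:good}\hfill
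\begin{enumerate}
\item An $R$-algebra which maps to a good algebra is good.
\item A filtered colimit of good algebras is good.
\item Let $S$ be good and let $S\to S'$ be a map of algebras. Suppose that, as a map of $S$-modules, it is a filtered colimit of maps $S\to M_j$ whose fibers $\iota_j\colon N_j\to S$ are nilpotent. Then $S'$ is good. This applies in particular if $S\to S'$ has an $S$-linear retraction.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. The map $f^{\otimes r}\otimes_RS$ is null exactly when its adjoint $c^{\otimes r}\to a^{\otimes r}\otimes_RS$ is null, so (2) follows from the compactness of $c^{\otimes r}$.

For (3) we may take $R=S$. Suppose that $S'$ is not good. After replacing $f$ by a tensor power, the map $c\to a\otimes_SS'$ is null. By compactness, so is $c\to a\otimes_SM_j$ for some $j$. Then $f$ factors through $a\otimes\iota_j$ and is nilpotent, a contradiction. Finally, if $S\to S'$ has a retraction, its fiber maps to $S$ by zero.
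\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:saturate}]
Given a good $S$, well-order the set of pairs consisting of a map $P\to P'$ in $\mathcal P$ and a homotopy class of maps $P\to S$. Run through the pairs in order, starting from $S$. At each step, replace the current algebra by its pushout along $P\to P'$ if that pushout is good, and leave it unchanged otherwise. Take colimits at limit ordinals. By Lemma \ref{lem:good}(2), this produces a good $S$-algebra $S^+$.

Choose a regular cardinal $\kappa$ such that all the sources $P$ are $\kappa$-compact in $\CAlgw_E$. Iterate $S\mapsto S^+$ to obtain a continuous chain $(S_\beta)_{\beta\leq\kappa}$ of good algebras. Any map $P\to S_\kappa$ factors through some $S_\beta$ with $\beta<\kappa$. If $S_\kappa\otimes_PP'$ is good, then by Lemma \ref{lem:good}(1) the corresponding pushout was good when it was considered in the construction of $S_{\beta+1}$. It was therefore formed, and the map extends over $P'$.
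\end{proof}

The assumption that $R$ is an $E$-algebra is removed by the nilpotence theorem, in the following form \cite[Theorem 3]{HopkinsSmith}: a map from a finite spectrum to a $p$-local spectrum which is zero on $K(m)$-homology for all $0\leq m\leq\infty$ is smash nilpotent.

\begin{lem}\label{lem:toE}
If $R$ is good, then so is $R\otimes E$.
\end{lem}

\begin{proof}
For $n=0$ the unit of $E$ splits, and Lemma \ref{lem:good}(3) applies. Let $n>0$. It suffices to show that if $f\otimes E$ is null then $f$ is nilpotent, since this can be applied to the tensor powers of $f$.

Let $g\colon R\to b=c^\vee\otimes_Ra$ be the mate of $f$. Let $h\colon\Ss\to\End(V)\otimes b$ be the product of the unit of $\End(V)$ with $\Ss\to R\to b$. The target of $h$ is $K(m)$-acyclic for $m<n$ because $V$ has type $n$. It is $K(m)$-acyclic for $n<m\leq\infty$ because it is $L_n^f$-local. Finally $K(n)_*h=0$, because $b\to b\otimes E$ is injective on $K(n)$-homology and $\Ss\to b\otimes E$ is null.

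So $h$ is smash nilpotent. Multiplying in $\End(V)$, we find that $V\otimes g^{\otimes r}$ is a null map of $R$-modules for some $r$. The telescope
\[ b^{\otimes\infty}=\colim\,(R\to b\to b^{\otimes2}\to\cdots) \]
therefore satisfies $V\otimes b^{\otimes\infty}=0$, and so it vanishes. As $c$ is compact, $c\otimes g^{\otimes s}$ is null for some $s$. Taking mates, $c\otimes f^{\otimes s}$ is null, and $f^{\otimes(s+1)}$ factors through this map.
\end{proof}

\section{Constructing Lubin--Tate points}\label{sec:points}

In this section we prove the following theorem, from which Theorem \ref{thm:B} follows formally.

\begin{thm}\label{thm:points}
Let $R\in\CAlg(\Sp_{T(n)})$ and let $f\colon c\to a$ be a non-nilpotent map in $\Modw_R$ with $c$ compact. Then there is an algebraically closed field $L$ and a map $R\to E(L)$ such that $f\otimes_RE(L)$ is not nilpotent. If $R$ is an $E$-algebra, the map can be chosen in $\CAlgw_E$.
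\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:B} from Theorem \ref{thm:points}]
For (1), take $f$ to be the identity of $R\otimes V$. It is not nilpotent when $R\neq0$, since every smash power of $V$ has type $n$.

For (2), choose a map $R\to E(L_f)$ as in Theorem \ref{thm:points} for each equivalence class of non-nilpotent maps $f$ between compact modules. The product of fields $A=\prod_fL_f$ is perfect of Krull dimension $0$. By construction, $R\to\prod_fE(L_f)\simeq E(A)$ detects the nilpotence of maps between compact modules.

Now let $f\colon c\to a$ be nilpotent over $E(A)$, with only $c$ compact. Write $a$ as a filtered colimit of compact modules $a_i$. By compactness of the powers of $c$, the map $f$ factors through some $c\to a_i$ which is already nilpotent over $E(A)$. That map is nilpotent, and hence so is $f$.
\end{proof}

We prove Theorem \ref{thm:points} first for $n=0$ and then for $n>0$. The two proofs are written together. The only place where the second uses the first is Lemma \ref{lem:oddsquare}. By Lemma \ref{lem:toE} we may assume from now on that $R$ is an $E$-algebra, and ``good'' refers to the given map $f$.

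\subsection{Inverting or killing an element}

\begin{cnstr}\label{cnstr:U}
Let $D$ be the additive monoid $\N[1/p]$ if $n>0$, and $\N$ if $n=0$. Let $U=E[D]$ be its monoid algebra, with basis $t^\epsilon$ for $\epsilon\in D$. For $n=0$ this is the free algebra on $t$. For $n>0$ it is flat with $\ol U=\F_p[t^{1/p^\infty}]$, so Corollary \ref{cor:mapsout} gives an equivalence $E(\F_p[t^{1/p^\infty}])\simeq U$. We consider the maps
\[ U\to U[t^{-1}]\qquad\text{and}\qquad U\to E. \]
The second is induced by the map of pointed monoids which sends each $\epsilon>0$ to the base point. The positive elements of $D$ are the filtered union of the sets $\epsilon+D$, so $E\simeq\colim_{\epsilon>0}U/t^\epsilon$ as $U$-modules under $U$. \tqed
\end{cnstr}

\begin{lem}\label{lem:branch}
Let $S$ be good and let $U\to S$ be a map of $E$-algebras. Then at least one of $S[t^{-1}]$ and $S\otimes_UE$ is good.
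\end{lem}

\begin{proof}
We may take $R=S$. Suppose that neither is good. After replacing $f$ by a tensor power, it is null over both. Since $c$ is compact, $t^Nf=0$ for some $N$, and $c\to a/t^\epsilon$ is null for some $\epsilon>0$. The latter means that $f=t^\epsilon g$ for some $g\colon c\to a$. If $r\epsilon\geq N$, then
\[ f^{\otimes(r+1)}=g^{\otimes r}\otimes t^{r\epsilon}f=0, \]
which contradicts the goodness of $S$.
\end{proof}

\subsection{Killing an odd class}

\begin{prop}\label{prop:odd}
Let $S$ be good, and suppose that $\pi_0S$ is a domain of characteristic $0$. For any map of $E$-algebras $E\{z\}\to S$, the pushout $S\otimes_{E\{z\}}E$ along $z\mapsto0$ is good.
\end{prop}

Call an $S$-module an \emph{even complex} if it is a finite iterated extension of copies of $S$, and an \emph{odd complex} if it is the suspension of an even complex. Since $S$ is $2$-periodic, duality preserves both classes, and the tensor product of two odd complexes is an even complex.

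\begin{lem}\label{lem:oddsquare}
Let $n>0$, and let $S\in\CAlgw_E$ be such that $\pi_0S$ is a domain of characteristic $0$. Then every map $\iota\colon N\to S$ from an odd complex satisfies $\iota^{\otimes2}=0$.
\end{lem}

\begin{proof}
The statement concerns only finite $S$-modules, so we may work without $T(n)$-localizing. Inverting the nonzero elements of $\pi_0S$ gives a rational algebra whose $\pi_0$ is a field. By Theorem \ref{thm:B}(1) at height $0$, it maps to a nonzero even algebra $Q$. The map $\pi_0S\to\pi_0Q$ is injective.

If $X$ is an even complex, then $X\otimes_SQ$ is even. We claim that $\pi_0X\to\pi_0(X\otimes_SQ)$ is injective. This holds for $X=S$. If $X'\to X\to X''$ is a cofiber sequence of even complexes, then the exact sequence $\pi_0X'\to\pi_0X\to\pi_0X''$ maps to the exact sequence
\[ 0\to\pi_0(X'\otimes_SQ)\to\pi_0(X\otimes_SQ)\to\pi_0(X''\otimes_SQ). \]
So the claim for $X'$ and $X''$ implies it for $X$, and it follows by induction.

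Now $\iota\otimes_SQ$ is null, as it lies in $\pi_0(N^\vee\otimes_SQ)=0$. Hence $\iota^{\otimes2}\otimes_SQ$ is null. The claim for $X=(N\otimes_SN)^\vee$ shows that $\iota^{\otimes2}$ is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
We check the hypothesis of Lemma \ref{lem:good}(3).

Let $n=0$. Then $E\{z\}\to E$ is a base change of $\Lambda\to\Q$, where $\Lambda$ is the free $\Q$-algebra on $z$ and has homotopy only in degrees $0$ and $1$. The fiber $N$ of $\Lambda\to\Q$ is $1$-connective. So $N\otimes_\Lambda N$ is $2$-connective, and its map to $\Lambda$ is null. This persists after base change to $S$.

Let $n>0$. By periodicity, $E\{z\}$ is free on $\Sigma^{-1}E$. Consider the $\N$-filtered $E$-module
\[ \Sigma^{-1}E\to0\to0\to\cdots, \]
whose associated graded is $\Sigma^{-1}E$ in weight $0$ and $E$ in weight $1$. Let $M_0\to M_1\to\cdots$ be the free filtered commutative $E$-algebra on it. Taking the $0$-th term, the colimit and the associated graded are symmetric monoidal functors which preserve colimits, so they commute with free algebras. We obtain a sequence of $E\{z\}$-modules with
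\[ M_0\simeq E\{z\},\qquad\colim_jM_j\simeq E,\qquad M_j/M_{j-1}\simeq E\{z\}\otimes_EE[B\Sigma_j]. \]
By Theorem \ref{thm:strickland}, the fiber of $S\to S\otimes_{E\{z\}}M_j$ is an odd complex. Its map to $S$ is nilpotent by Lemma \ref{lem:oddsquare}.
\end{proof}

\subsection{Saturated algebras are Lubin--Tate theories}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $\mathcal P$ consist of the maps
\[ U\to U[t^{-1}],\qquad U\to E,\qquad E\{z\}\to E, \]
together with $\Psi$ if $n>0$. By Proposition \ref{prop:saturate} there is a $\mathcal P$-saturated $R$-algebra $S$.

\emph{Step 1: $\ol S$ is a perfect field.} Since $S\neq0$, Nakayama's lemma gives $\ol S\neq0$. We claim that each $s\in\ol S$ is the image of $t$ under some map $U\to S$. For $n=0$ this holds because $U$ is free.

Let $n>0$. By Theorem \ref{thm:frob} and Lemma \ref{lem:good}(3), every pushout of $S$ along $\Psi$ is good. So every map $E\{x\}\to S$ extends along $\Psi$. As $\Psi_*(x)\equiv x^q$ modulo $\m$, every element of $\ol S$ is a $q$-th power. We may therefore choose compatible $p$-power roots of $s$. They define a map $\F_p[t^{1/p^\infty}]\to\ol S$, and Corollary \ref{cor:mapsout} proves the claim.

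By Lemma \ref{lem:branch} and saturation, the map $U\to S$ extends over $U[t^{-1}]$ or over $E$. So $s$ is a unit or zero. Hence $F=\ol S$ is a field. It is perfect, since it has either characteristic $0$ or surjective Frobenius.

\emph{Step 2: $\pi_0S\cong\pi_0E(F)$.} By Corollary \ref{cor:mapsout}, the identity of $F$ lifts to a map $E(F)\to S$. For $n=0$ this is an isomorphism on $\pi_0$ by construction. For $n>0$ it is surjective on $\pi_0$ by Nakayama's lemma, and injective by Proposition \ref{prop:inj}.

\emph{Step 3: $\pi_1S=0$.} By Step 2, $\pi_0S$ is a domain of characteristic $0$. By Proposition \ref{prop:odd} and saturation, every map $E\{z\}\to S$ extends over $E$, and so sends $z$ to $0$.

By periodicity, $E(F)\to S$ is an equivalence. Let $L$ be an algebraic closure of $F$. The map $E(F)\to E(L)$ has a linear retraction by Lemma \ref{lem:split}, so $E(L)$ is good by Lemma \ref{lem:good}(3).
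\end{proof}

\section{Nullstellensatzian algebras}\label{sec:null}

It remains to deduce Theorem \ref{thm:A}. Its two directions are Propositions \ref{prop:if} and \ref{prop:onlyif}.

\subsection{Lubin--Tate theories are Nullstellensatzian}

We use the Nullstellensatz of Hilbert and Lang \cite{Lang}: if $L$ is algebraically closed and $|L|\geq\alpha$, then every nonzero discrete $L$-algebra with fewer than $\alpha$ generators has an $L$-algebra map to $L$.

\begin{prop}\label{prop:if}
If $L$ is algebraically closed and $|L|\geq\alpha$, then $E(L)$ is $\alpha$-Nullstellensatzian.
\end{prop}

\begin{proof}
Let $B$ be a nonzero $\alpha$-compact $E(L)$-algebra. Theorem \ref{thm:points} gives a map of $E$-algebras $B\to E(L')$ with $L'$ algebraically closed. By Corollary \ref{cor:mapsout}, the composite $E(L)\to E(L')$ is induced by an embedding $L\subset L'$.

For an $L$-subalgebra $A\subset L'$ with fewer than $\alpha$ generators, let $A'\subset L'$ be its perfect closure, with $A'=A$ if $n=0$. Then $E(L')$ is the $\alpha$-filtered colimit of the $E(A')$. So there is a map of $E(L)$-algebras $B\to E(A')$ for some $A$. Choose an $L$-algebra map $A\to L$. It extends to $A'$ because $L$ is perfect, and this gives $B\to E(A')\to E(L)$.
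\end{proof}

\subsection{Recognizing a Lubin--Tate theory}

\begin{prop}\label{prop:onlyif}
If $R\in\CAlg(\Sp_{T(n)})$ is $\alpha$-Nullstellensatzian, then $R\simeq E(F)$ for an algebraically closed field $F$ with $|F|\geq\alpha$.
\end{prop}

We will lift evenness from a quotient by means of the following standard lemma.

\begin{lem}\label{lem:even}
Let $w\colon\Sigma^dX\to X$ be a map of spectra with $d$ even, such that the tower $\cdots\to\Sigma^{2d}X\to\Sigma^dX\to X$ has zero limit. If $X/w$ is even, then $X$ is even and $w$ is injective on $\pi_*X$.
\end{lem}

\begin{proof}
The map $w$ is surjective on odd homotopy groups. So any odd class of $X$ lifts compatibly up the tower, and vanishes by the Milnor sequence. The kernel of $w$ on even classes is a quotient of an odd homotopy group of $X/w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onlyif}]
By Theorem \ref{thm:B}(1) there is a map $R\to E(L)$ with $L$ algebraically closed. Enlarging $L$, we may assume $|L|\geq\alpha$. Write $E(L)$ as an $\alpha$-filtered colimit of $\alpha$-compact $R$-algebras $B_i$. Each $B_i$ is nonzero, so it has an $R$-algebra map to $R$. For a compact $M\in\Modw_R$, the map
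\begin{equation}\label{eq:pure}
\pi_*M\longrightarrow\pi_*(M\otimes_RE(L))=\colim_i\pi_*(M\otimes_RB_i)
\end{equation}
is thus a filtered colimit of split injections. In particular it is injective.

\emph{Step 1: $R$ is even.} Since $E(L)\otimes V$ is even, \eqref{eq:pure} shows that $R\otimes V$ is even. For $j<n$, the limit of $R\otimes V_j$ along $w_j$ is the spectrum of maps to $R$ from the telescope of the dual of $w_j$. That telescope is $T(n)$-acyclic, so the limit vanishes. By Lemma \ref{lem:even} and descending induction on $j$, the ring $R$ is even. It is therefore complex orientable, and Recollection \ref{rec:complete} applies.

\emph{Step 2: any choice of $v_0,\dots,v_{n-1}\in\pi_*R$ is a regular sequence.} The module $K=K_R$ is compact, and $\pi_*(K\otimes_RE(L))=L[u^{\pm1}]$. So $K$ is even by \eqref{eq:pure}. Apply Lemma \ref{lem:even} to remove the factors $R/v_j$ of $K$ one at a time, in any order. We find that each $R/v_j$ is even, that the sequence is regular, and that $\pi_*K$ is the graded ring $F_*=\pi_*(R)/I_n$. By \eqref{eq:pure}, it is a subring of $L[u^{\pm1}]$.

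\emph{Step 3: a system of fewer than $\alpha$ homogeneous polynomial equations over $F_*$ which has a solution in $L[u^{\pm1}]$ has one in $F_*$.} Multiplication by $v_j$ on $R/v_j$ vanishes on the bottom cell, so it is null because $R/v_j$ is even. Hence there is an $R$-linear map $K\otimes_RK\to K$ sending $1\otimes1$ to $1$. For an $R$-algebra $B$, it defines a $\pi_*B$-bilinear product on $\pi_*(K\otimes_RB)$, natural in $B$. For $B=R$ and $B=E(L)$ this module is generated by $1$, so the product is the usual one.

We do not need the product to be associative or commutative in general: fix an ordering and a bracketing of each monomial in the system. The colimit \eqref{eq:pure} for $M=K$ is $\alpha$-filtered, so a solution in $L[u^{\pm1}]$ comes from a solution in some $\pi_*(K\otimes_RB_i)$. The map $B_i\to R$ carries this to a solution in $F_*$.

\emph{Step 4: conclusion.} Put $F=F_0$. We apply Step 3 to four kinds of system.
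\begin{itemize}
\item The equation $yy'=1$, with $|y|=2$ and $|y'|=-2$, shows that $F_*$ has a unit of degree $2$.
\item The equations $\lambda y=1$, for $0\neq\lambda\in F$, show that $F$ is a field.
\item Monic equations in one variable show that $F$ is algebraically closed.
\item If $|F|<\alpha$, then $F\neq L$, and the system $\{(y-\lambda)y_\lambda=1\}_{\lambda\in F}$ has a solution in $L$ but none in $F$. Hence $|F|\geq\alpha$.
\end{itemize}
A lift to $\pi_2R$ of a unit of degree $2$ acts invertibly on $K$, hence on $R$. So $R$ is even periodic.

If $n=0$, this unit makes $R$ an $E$-algebra, and Corollary \ref{cor:mapsout} gives an equivalence $E(F)\to R$. If $n>0$, then $R$ is $K(n)$-local, and its formal group over $F$ has height $n$ and is isomorphic to $\HH_F$. Theorem \ref{thm:LT} gives a map $E(F)\to R$ inducing the identity of $F$. By Step 2, applied to the images of the classes $v_j\in\pi_*E$, the $E$-algebra $R$ is flat. The map $E(F)\to R$ is therefore an equivalence after tensoring with $K_E$, and hence an equivalence.
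\end{proof}

\end{document}
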